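\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[A topological obstruction to crepant resolutions]
{A topological obstruction to crepant resolutions of O'Grady's
moduli spaces of sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Crepant resolution, small resolution, moduli space of
sheaves, K3 surface, projective bundle}

\begin{abstract}
Let $M_{2n}$ be the moduli space of semistable sheaves of rank 2
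with $c_1=0$ and $c_2=2n$ on a K3 surface with a generic
polarization. We give a short proof of the theorem of Choy and Kiem
that $M_{2n}$ has no crepant resolution when $n\ge3$. The stable
locus contains a real 2-torus on which a tautological
$PGL(2)$-bundle is nontrivial, because two explicit $2\times2$
matrices anticommute. A crepant resolution would allow us to extend
this bundle over a solid torus. The proof needs no local description
of the singularities, no factoriality and no motivic integration.
\end{abstract}
\maketitle

\section{Introduction}

Fix a complex projective K3 surface $X$, an integer $n\ge2$, and an
ample divisor $H$ which is generic in the sense of
\cite[(0.2)]{OG97}. We write $M=M_{2n}$ for the moduli space of
$H$-semistable torsion-free sheaves on $X$ of rank 2 with $c_1=0$
and $c_2=2n$. It is an irreducible normal projective variety of
dimension $8n-6$ (see \cite[\S1]{CK} for references). The stable
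locus $M^s$ is smooth and carries Mukai's symplectic form $\sigma$
\cite{Muk}, so that $K_M$ is trivial. A \emph{crepant resolution} of
$M$ is a proper birational morphism $\rho:Y\to M$ from a smooth
variety with $K_Y=\rho^*K_M$. We do not require $Y$ to be
projective. O'Grady \cite{OG97,OG99} found a symplectic resolution
of $M_4$ and expected that none exists for larger $n$. The purpose
of this paper is to give a simple proof of the following theorem of
Choy and Kiem \cite{CK}.

\begin{theorem}\label{thm:main}
For every $n\ge3$, the variety $M_{2n}$ admits no crepant
resolution.
\end{theorem}

A symplectic variety has trivial canonical bundle, so the theorem
confirms O'Grady's expectation.

\begin{corollary}
For every $n\ge3$, the variety $M_{2n}$ admits no symplectic
resolution.
\end{corollary}

A standard argument, given in full in Proposition \ref{prop:small},
shows that for $n\ge3$ a crepant resolution would contain $M^s$ as
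an open subset whose complement has codimension at least 2. Theorem
\ref{thm:main} thus reduces to the next statement, in which neither
the symplectic form nor the singularities of $M$ appear.

\begin{proposition}\label{prop:main}
Let $n\ge2$, and let $Y$ be a smooth complete variety containing
$M^s$ as a dense open subset. Then $Y-M^s$ contains a divisor.
\end{proposition}

The idea is as follows. The fibers of the sheaves at a fixed point
of $X$ define a principal $PGL(2)$-bundle $P$ on $M^s$ outside
codimension 2. We write down a real 2-torus of stable subsheaves of
$\cO_X^{\oplus2}$ over which $P$ is flat, with holonomies
\begin{equation}\label{eq:AB}
A=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
B=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
As $AB=-BA$, the bundle is topologically nontrivial on this torus.
But the torus bounds a solid torus in $Y$. If $Y-M^s$ contained no
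divisor, we could move the solid torus into the open set where $P$
is defined, and $P$ would be trivial on it.

Section 2 lists the general facts that we use. Proposition
\ref{prop:main} is proved in section 3, using a family of sheaves
which is constructed in section 4. In section 5 we bound the
exceptional locus of a crepant resolution and conclude.

The earlier proofs all depend on an analysis of the singular points
of $M$. Kiem \cite{Kiem} treated many values of $n$, and Choy and
Kiem \cite{CK} all $n\ge3$, by computing stringy invariants on
Kirwan's desingularization. Kaledin and Lehn \cite{KL} excluded
projective symplectic resolutions by means of a formality theorem
and a local model. The proof which has become standard is that of
Kaledin, Lehn and Sorger \cite{KLS}, and it covers other Mukai
vectors as well. They show that $M$ is singular and locally
factorial, so that every resolution has an exceptional divisor. This
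takes Luna slices, Kuranishi maps, dimension estimates for the null
fibers of moment maps, Grothendieck's theorem on factoriality of
complete intersections, and descent from the Quot-scheme to $M$. We
share with \cite{KLS} the reduction to small resolutions. The torus
replaces all the other steps.

The bundle $P$ has a well-known analogue for vector bundles on a
curve, whose class generates the Brauer group of the stable locus
\cite{BBGN}. Biswas, Hogadi and Holla \cite{BHH} used a cyclic
algebra over $\cc(x,y)$ to show that this class, when nonzero, does
not extend to a desingularization; see \cite{BPT} for quiver moduli.
Our torus is a topological counterpart of their cyclic algebra, and
general position takes the place of the purity theorem for Brauer
groups. We are not aware of an earlier application of this
obstruction to O'Grady's question.

\section{Preliminaries}

We need three basic facts about the moduli space. Here $X^{[k]}$
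denotes the Hilbert scheme of $k$ points on $X$, a smooth projective
variety of dimension $2k$.

\begin{enumerate}
\item[(a)] Since $H$ is generic, every strictly semistable sheaf is
an extension of two ideal sheaves of colength $n$
\cite[Lemma 1.1.5]{OG97}. Hence $\Sigma=M-M^s$ is the image of
$X^{[n]}\times X^{[n]}$, and $\dim\Sigma\le4n$.

\item[(b)] There are a projective Quot-scheme $Q$ and an open subset
$Q^s\subset Q$ such that the universal quotient induces a principal
$PGL(N)$-bundle $Q^s\to M^s$. In particular, universal families
exist \'etale locally on $M^s$. Two families of stable sheaves with
the same classifying map differ by a line bundle pulled back from
the base. See \cite[\S\S4.3, 4.6]{HL}.

\item[(c)] Any flat family $\cF$ of coherent sheaves on $X$ over a
smooth base defines a closed regular 2-form on the base, namely
\[
\sigma_\cF(u,v)=\mathrm{tr}\bigl(\kappa(u)\circ\kappa(v)\bigr)
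\in H^2(X,\cO_X)\cong\cc,
\]
where $\kappa$ is the Kodaira--Spencer map. For a family of sheaves
in $M^s$ this is the pull-back of $\sigma$. See
\cite[\S\S10.3, 10.4]{HL}.
\end{enumerate}

In section 5 we use the Grauert--Riemenschneider vanishing theorem.

\begin{theorem}[\cite{GR}]\label{thm:GR}
If $\rho:Y\to W$ is a proper birational morphism from a smooth
complex variety to a projective variety, then
$R^i\rho_*\omega_Y=0$ for all $i>0$.
\end{theorem}

Finally, consider the solid torus
\[
T=\{(\lambda,\mu)\in\cc^2 : |\lambda|\le1,\ |\mu|=1\}.
\]

\begin{lemma}\label{lem:move}
Let $V$ be a smooth complex variety and $F\subset V$ a Zariski
closed subset of codimension at least 2. If $\gamma:T\to V$ is a
$C^\infty$ map with $\gamma(\partial T)\cap F=\emptyset$, then there
is a $C^\infty$ map $T\to V-F$ which agrees with $\gamma$ on
$\partial T$.
\end{lemma}

\begin{proof}
The set $F$ is a finite union of submanifolds of real codimension at
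least 4. By the transversality theorem \cite[Ch.~3]{Hir}, we can
make $\gamma$ transverse to all of them without changing it near
$\partial T$. Since $\dim_\rr T=3$, the new map misses $F$.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}

We begin with the bundle $P$. For a sheaf $E$ on $X$ and a point
$x\in X$, let $E|_x=E\otimes\cc(x)$ be the fiber.

\begin{lemma}\label{lem:U}
For general $x\in X$, the set $U\subset M^s$ of sheaves which are
locally free at $x$ is Zariski open, and $M^s-U$ has codimension at
least 2.
\end{lemma}

\begin{proof}
By semicontinuity for the local universal families, the set
\[
\Gamma=\{(E,x)\in M^s\times X:\dim E|_x>2\}
\]
is closed. A torsion-free sheaf on $X$ is locally free outside a
finite set, so $\Gamma\to M^s$ has finite fibers and
$\dim\Gamma\le\dim M^s$. Therefore the fiber of $\Gamma\to X$ over a
general point is empty or has dimension at most $\dim M^s-2$.
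\end{proof}

Fix such a point $x$. Let $P$ be the set of isomorphism classes of
pairs $(E,\theta)$, where $E\in U$ and $\theta:\cc^2\to E|_x$ is a
linear isomorphism. Since $\mathrm{Aut}(E)=\cc^*$, the rule
$(E,\theta)g=(E,\theta\circ g)$ defines an action of $PGL(2)$ which
is simply transitive on each fiber of the projection $\pi:P\to U$.
Where a universal family $\cE$ exists, $P$ is the bundle of
projective frames of the restriction of $\cE$ to $x$. By (b) these
descriptions are compatible, so $P$ is a holomorphic principal
$PGL(2)$-bundle over $U$.

Choose a set $Z$ of $n-2$ points of $X-\{x\}$, and let $C$ be the
variety of quadruples $q=(q_1,q_2,q_3,q_4)$ of distinct points of
$X-(Z\cup\{x\})$. The next lemma is proved in section 4.

\begin{lemma}\label{lem:family}
There is a holomorphic map $f:C\to P$ such that $\pi\circ f$ is a
morphism of varieties and, with $A,B$ as in \eqref{eq:AB},
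\[
f(q_2,q_1,q_3,q_4)=f(q)A,\qquad f(q_1,q_2,q_4,q_3)=f(q)B.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Suppose that $Y-M^s$ contains no divisor. By Lemma \ref{lem:U},
$Y-U$ then has codimension at least 2.

The quotient of $C$ by the involutions $q_1\leftrightarrow q_2$ and
$q_3\leftrightarrow q_4$ is a dense open subset $S$ of
$X^{[2]}\times X^{[2]}$. By Lemma \ref{lem:family}, $\pi\circ f$
descends to a morphism $\phi:S\to U$. Since $X^{[2]}\times X^{[2]}$
is smooth and $Y$ is complete, $\phi$ extends to a morphism
\[
\phi:(X^{[2]}\times X^{[2]})-F\longrightarrow Y,
\]
where $F$ is closed, disjoint from $S$, and of codimension at least
2.

Take holomorphic embeddings $\alpha,\beta$ of the disc $\{|z|<2\}$
into $X-(Z\cup\{x\})$ with disjoint images. For $|\lambda|<4$, let
$\alpha_\lambda,\beta_\lambda\in X^{[2]}$ be the images under
$\alpha,\beta$ of the length 2 subscheme $\{z^2=\lambda\}$. They
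depend holomorphically on $\lambda$, also at $\lambda=0$. So we have
a $C^\infty$ map
\[
\gamma:T\to X^{[2]}\times X^{[2]},\qquad
\gamma(\lambda,\mu)=(\alpha_\lambda,\beta_\mu),
\]
with $\gamma(\partial T)\subset S$. Use Lemma \ref{lem:move} to move
$\gamma$ off $F$, compose with $\phi$, and use the lemma again to
move the result off $Y-U$. We obtain a $C^\infty$ map
\[
\delta:T\to U\qquad\text{with}\qquad
\delta|_{\partial T}=\phi\circ\gamma|_{\partial T}.
\]
Because $T$ is homotopy equivalent to a circle and $PGL(2)$ is
connected, the bundle $\delta^*P$ has a continuous section.

Parametrize $\partial T$ by
$(s,t)\mapsto(e^{2\pi is},e^{2\pi it})$. The section gives a
continuous $\zz^2$-periodic map $u:\rr^2\to P$ which lifts
$\phi(\gamma(e^{2\pi is},e^{2\pi it}))$. Another lift of the same
map is
\[
v(s,t)=f\bigl(\alpha(e^{\pi is}),\,\alpha(-e^{\pi is}),\,
\beta(e^{\pi it}),\,\beta(-e^{\pi it})\bigr).
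\]
Hence $v=uh$ for a continuous map $h:\rr^2\to PGL(2)$, and Lemma
\ref{lem:family} gives
\[
h(s+1,t)=h(s,t)A,\qquad h(s,t+1)=h(s,t)B.
\]
Lift $h$ to a continuous map $\tilde h:\rr^2\to SL(2)$. The function
$\tilde h(s,t)^{-1}\tilde h(s+1,t)$ is continuous with values in
$\{\pm iA\}$, so it is a constant $\tilde A$. In the same way
$\tilde h(s,t)^{-1}\tilde h(s,t+1)$ is a constant
$\tilde B\in\{\pm iB\}$. Therefore
\[
\tilde h(0,0)\tilde A\tilde B=\tilde h(1,1)
=\tilde h(0,0)\tilde B\tilde A,
\]
which contradicts $AB=-BA$.
\end{proof}

\section{A family of stable sheaves}

Here we prove Lemma \ref{lem:family}. Consider the four linear forms
\[
\ell_1(a,b)=a,\quad \ell_2(a,b)=b,\quad
\ell_3(a,b)=a+b,\quad \ell_4(a,b)=a-b
\]
on $\cc^2$. For $q\in C$, let $E_q\subset\cO_X^{\oplus2}$ be the
sheaf of local sections $w$ such that
\[
w|_Z=0\qquad\text{and}\qquad \ell_j(w(q_j))=0\quad(j=1,2,3,4).
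\]
It is torsion-free of rank 2 and has colength $2(n-2)+4=2n$ in
$\cO_X^{\oplus2}$, so $c_1(E_q)=0$ and $c_2(E_q)=2n$. If
$\Delta_j\subset C\times X$ is the graph of $q\mapsto q_j$, then the
$E_q$ are the fibers of the kernel of a surjection
\[
\cO_{C\times X}^{\oplus2}\longrightarrow
\cO_{C\times Z}^{\oplus2}\oplus\bigoplus_{j=1}^4\cO_{\Delta_j}
\]
of $C$-flat sheaves. Thus they form a flat family.

To see that $E_q$ is stable, let $L\subset E_q$ have rank 1. The
line bundle $L^{\vee\vee}$ embeds in $\cO_X^{\oplus2}$, so it is
isomorphic to $\cO_X(-D)$ for some divisor $D\ge0$. If $D\ne0$, then
$L$ has negative slope and does not destabilize. If $D=0$, then
$L=I\cdot w$ for an ideal sheaf $I$ of finite colength and a
constant vector $w\in\cc^2-\{0\}$. At most one of the forms $\ell_j$
vanishes on $w$. Hence $I$ vanishes on $Z$ and at three or more of
the points $q_j$, and its colength is at least $n+1$. So for all $k$
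\[
\chi(L(kH))\le\chi(\cO_X(kH))-n-1<\chi(\cO_X(kH))-n
=\tfrac12\chi(E_q(kH)).
\]

Near $x$ the sheaf $E_q$ equals $\cO_X^{\oplus2}$. Therefore
$E_q\in U$ and $E_q|_x=\cc^2$, and we may put
$f(q)=(E_q,\mathrm{id})$. This is a holomorphic map to $P$ which
lifts the classifying morphism of the family.

Up to sign, $A$ exchanges $\ell_1,\ell_2$ and fixes $\ell_3,\ell_4$,
while $B$ fixes $\ell_1,\ell_2$ and exchanges $\ell_3,\ell_4$. As
automorphisms of $\cO_X^{\oplus2}$, they therefore restrict to
isomorphisms
\[
A:E_q\to E_{(q_2,q_1,q_3,q_4)},\qquad
B:E_q\to E_{(q_1,q_2,q_4,q_3)}.
\]
Since $A^2=\mathrm{id}$, the first one carries the pair
$f(q)A=(E_q,A)$ to $f(q_2,q_1,q_3,q_4)$. Likewise the second carries
$f(q)B$ to $f(q_1,q_2,q_4,q_3)$. \qed

\section{The exceptional locus of a crepant resolution}

The following proposition is a special case of known results on
symplectic singularities \cite{Nam,Kal}, and we include a direct
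proof. Its second paragraph is a classical trace argument, which
could be replaced by Flenner's extension theorem \cite{Fl}. Its
third paragraph uses Wierzba's device of conjugating the symplectic
form \cite{Wie}.

\begin{proposition}\label{prop:small}
Let $n\ge3$ and let $\rho:Y\to M$ be a crepant resolution. Then
$\rho$ is an isomorphism over $M^s$, and $\rho^{-1}(\Sigma)$
contains no divisor.
\end{proposition}

\begin{proof}
By (a), $\Sigma$ has codimension at least 2, so $\sigma^{4n-3}$
generates $\omega_M$. Hence $\omega_Y\cong\cO_Y$. A generator of
$\omega_Y$ induces a global section of $\omega_M$, so it is a
constant multiple of $\rho^*\sigma^{4n-3}$. It follows that the
Jacobian of $\rho$ vanishes nowhere over $M^s$. Being proper,
birational and \'etale over $M^s$, the map $\rho$ is an isomorphism
there. We regard $M^s$ as an open subset of $Y$.

Next we extend $\sigma$ to $Y$. Choose a subvariety $W\subset Q^s$
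which is dominant and generically finite over $M^s$. Let $Y'$ be a
smooth projective variety with a birational morphism onto the
closure in $Q\times Y$ of the graph of $W\to M^s$. Then $g:Y'\to Y$
is surjective and generically finite, and the universal quotient
pulls back to a flat family $\cF$ over $Y'$. By (c), the regular
form $\sigma_\cF$ agrees with $g^*\sigma$ on a dense open set. Its
trace under $g$ is a regular 2-form on $Y$ which restricts to
$(\deg g)\sigma$ on $M^s$. Thus $\sigma$ extends to a closed regular
2-form on $Y$. The extension is nondegenerate everywhere, because
$\sigma^{4n-3}$ generates $\omega_Y$.

Now suppose that $\rho^{-1}(\Sigma)$ contains a prime divisor $D$.
Let $\nu:\widetilde D\to D\subset Y$ be a birational morphism from a
smooth projective variety. Since $\omega_Y\cong\cO_Y$ and $M$ is
normal, Theorem \ref{thm:GR} shows that
$\rho^*:H^i(M,\cO_M)\to H^i(Y,\cO_Y)$ is bijective for all $i$. In
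particular the Dolbeault class of $\bar\sigma^{2n+1}$ comes from
$H^{4n+2}(M,\cO_M)$. The map $\rho\circ\nu$ factors through
$\Sigma$, and $H^{4n+2}(\Sigma,\cO_\Sigma)=0$ because
$\dim\Sigma\le4n$. So the Dolbeault class of
$\nu^*\bar\sigma^{2n+1}$ is zero. Antiholomorphic forms on a smooth
projective variety are harmonic, and we deduce
\begin{equation}\label{eq:vanish}
\nu^*\sigma^{2n+1}=0.
\end{equation}
On the other hand, a symplectic form on a vector space of dimension
$8n-6$ has rank $8n-8$ on every hyperplane. Applying this to the
tangent space of $D$ at a general point, we get
$\nu^*\sigma^{4n-4}\neq0$. As $4n-4\ge2n+1$ for $n\ge3$, this
contradicts \eqref{eq:vanish}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\ge3$. By Proposition \ref{prop:small}, a crepant resolution
of $M$ would be a smooth complete variety containing $M^s$ as a
dense open subset, with no divisor in the complement. Proposition
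\ref{prop:main} says that there is no such variety.
\end{proof}

\begin{remark}
The hypothesis $n\ge3$ enters only through the inequality
$4n-4\ge2n+1$. Proposition \ref{prop:main} also holds for $n=2$, in
agreement with the fact that O'Grady's symplectic resolution of
$M_4$ has an exceptional divisor.
\end{remark}

\end{document}
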